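\documentclass[a4paper,aps,twocolumn,amsmath,amssymb,prl]{revtex4}

\begin{document}

\title{Reading the superfluid fraction and winding number statistics of interacting lattice bosons from cavity transmission}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We analyze Bose-Hubbard atoms on a closed lattice coupled to a fast two-sided cavity. The mean ratio of the reflected to the transmitted field measures only their kinetic energy. We show that if a phase pattern is imprinted just before the probe pulse, a signed sum of four mean intensity ratios gives the superfluid fraction itself. The formula is proved without a mean field approximation, for any repulsion, filling, bounded potential, dimension and nonzero temperature. Its error is $O(e^{-c\sqrt L})$ on a lattice of length $L$, and the required number of runs grows at most polylogarithmically with the atom number. Higher moments of the field ratio give every moment of the world-line winding number.
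\end{abstract}

\maketitle

Condensates have been strongly coupled to optical cavities \cite{Brennecke,Colombe}, and lattice bosons in a cavity \cite{Maschler} have been realized on both sides of the Mott transition \cite{Klinder,Landig}. It has been shown that the transmission spectrum resolves the atom number statistics \cite{Mekhov}, and that light coupled to the tunneling probes the coherence between neighboring sites \cite{Kozlowski}. Cavities have also been proposed as meters of atomic currents \cite{Laflamme,Kumar}. Bhattacherjee, Kumar and ManMohan \cite{BKM} argued, for a mean field Bloch state, that the ratio of the transmitted and reflected fields provides an estimate of the superfluid fraction $f_s$.

Beyond mean field theory that ratio gives the kinetic energy, which only bounds $f_s$ from above \cite{Roth} and stays finite in a normal fluid. Leggett's bound from the density profile \cite{Leggett} is also one-sided. Two-sided brackets \cite{Perez} and sound velocities \cite{Chauveau,Tao} have been used for weakly interacting condensates, while more general proposals require the gas to respond to a gauge field \cite{Cooper,Rossini}. Linear response theory relates $f_s$ to the long-range part of the zero-frequency current response \cite{Hohenberg,Pollock,SWZ}. This becomes an equal-time correlation for a conserved current or in a classical treatment, but neither applies exactly to interacting lattice bosons. Here we prove an equal-time formula for the full quantum model and use input-output theory \cite{Collett} to express it through the two output fields, Eqs.~(\ref{moments}) and (\ref{main}).

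The closest earlier result is the decay with distance of the difference between equal-time and static correlations. It was observed by Malpetti and Roscilde \cite{Malpetti} and proved by Kuwahara and Saito \cite{KS} for finite-dimensional sites. We combine it with gauge invariance, extend the resulting relation to all moments and to unbounded occupations, and bound the statistical cost of the measurement.

We consider $N$ bosons in a $d$-dimensional optical lattice made of $L$ layers $x=1,\dots,L$, closed periodically along the cavity axis. Each layer is a copy of a cross section $\Sigma$, which is a finite subset of $\mathbb Z^{d-1}$ or a periodic box. There are $V=L|\Sigma|$ sites. With $\hbar=k_B=1$, the atomic Hamiltonian is
\begin{eqnarray}
H&=&-J\sum_{\langle ij\rangle}(b_i^\dagger b_j+b_j^\dagger b_i)\nonumber\\
&&+\sum_i\Big[\frac U2 n_i(n_i-1)+\varepsilon_i n_i\Big],
\end{eqnarray}
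where $J,U>0$. The potential $0\le\varepsilon_i\le\varepsilon$ is arbitrary and may describe a trap or disorder. The atoms are in the $N$-particle state $\rho=e^{-\beta H}/Z$ at temperature $T=1/\beta>0$. We take $L$ large at fixed filling $\bar n=N/V$, with $V\le L^p$ for some fixed $p$. All constants below depend only on $d$, $p$, $\bar n$, $U/J$, $\varepsilon/J$, $T/J$ and the order of the moment considered.

We call the set of bonds between layers $x$ and $x+1$ the link $x$, and define
\begin{gather}
S_x=\sum_{y\in\Sigma}b^\dagger_{x+1,y}b_{x,y},\qquad C_x=i(S_x-S_x^\dagger),\nonumber\\
B=\sum_x(S_x+S_x^\dagger).
\end{gather}
Here $JC_x$ is the atom current through the link. A far detuned cavity mode $a$ adds the term $(gB-\Delta)a^\dagger a$ to the Hamiltonian \cite{Maschler,BKM}. The constant $g$ is the matrix element of the light shift per photon between axially neighboring Wannier functions. The pump-cavity detuning $\Delta$ includes the on-site shift, which is fixed by $N$. For equal mirrors with loss coefficient $\gamma$, the quantum Langevin equation is
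\begin{equation}
\dot a=i(\Delta-gB)a-\gamma a+\sqrt\gamma\,(a_{\rm in}+a'_{\rm in}),
\end{equation}
with boundary conditions $a_{\rm out}+a_{\rm in}=a'_{\rm out}+a'_{\rm in}=\sqrt\gamma\,a$.

As in Ref.~\cite{BKM} we work in the bad cavity limit. A bright coherent pulse enters through the first mirror. It is long compared with $1/\gamma$ and short compared with the time scales of $H$. Since the coupling commutes with $B$, each run selects one eigenvalue of $B$. The transmission amplitude is then $\gamma/[\gamma-i(\Delta-gB)]$, and the reflection amplitude is this number minus one. The ratio of the reflected to the transmitted field is therefore
\begin{equation}
\zeta=i(\Delta-gB)/\gamma. \label{ratio}
\end{equation}
We tune to $\Delta=0$ and denote averages over runs by a bar.

The superfluid fraction is defined by a phase twist \cite{FBJ}. Let a subscript $\theta$ denote the replacements $S_x\to e^{i\theta_x}S_x$ and $S_x^\dagger\to e^{-i\theta_x}S_x^\dagger$. For a polynomial $O$ in these operators put
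\begin{equation}
G_O(\Theta)=\frac1Z{\rm Tr}\,\big(O_\theta e^{-\beta H_\theta}\big),\qquad \Theta=\sum_x\theta_x. \label{G}
\end{equation}
This depends only on $\Theta$, because twists with the same sum are related by a gauge transformation.

Expansion in powers of $J$ writes $Z$ as a sum of positive weights over closed world lines. Their winding number $W$ is the net number of hops across any one link, and should not be confused with the phase winding of a persistent current. The ratio of partition functions $z(\Theta)=G_1(\Theta)$ equals $\langle e^{iW\Theta}\rangle$, so $0<z\le1$ for real $\Theta$. The curvature of the free energy gives \cite{Pollock,SWZ}
\begin{equation}
f_s=\frac{L^2T}{2JN}\langle W^2\rangle=\frac{\langle B\rangle-\beta J\,(C,C)}{2N}, \label{fs}
\end{equation}
where $C=\sum_xC_x$ and $(A,O)=\int_0^1ds\,{\rm Tr}(\rho^sA\rho^{1-s}O)$. The mean of Eq.~(\ref{ratio}) contains the first term of Eq.~(\ref{fs}) and misses the second.

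We now add one step to the measurement. Immediately before the probe, a short potential pulse \cite{Denschlag} applies $\mathcal U=\exp(-i\sum_x\chi_xN_x)$, where $N_x$ counts the atoms in layer $x$. We choose $\chi_{x+1}-\chi_x=s_x\pi/2$ modulo $2\pi$, with $s_x=\pm1$. This is possible whenever $\sum_xs_x$ is divisible by four. The cavity then measures
\begin{equation}
X=\mathcal U^\dagger B\,\mathcal U=\sum_xs_xC_x
\end{equation}
in the original equilibrium state.

Fix $k\ge2$ and let $L=2k\ell$, with $\ell$ divisible by four. Divide the lattice into $2k$ consecutive arcs of $\ell$ links. On the odd arcs we use constant signs $s_x=\sigma_1,\dots,\sigma_k$, and on the even arcs we use $s_x=(-1)^x$. Thus $X=X_0+\sum_a\sigma_aX_a$, where $X_a$ is the sum of the $C_x$ on the $a$th odd arc and $X_0$ does not depend on $\sigma$. A sum over signs weighted by $\sigma_1\cdots\sigma_k$ retains only those terms of $X^k$ that contain each of $X_1,\dots,X_k$ once. These $k$ operators commute, and so
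\begin{equation}
\frac1{2^kk!}\sum_\sigma\sigma_1\cdots\sigma_k\,\overline{\zeta_\sigma^k}
=\Big(\frac{-ig}{\gamma}\Big)^k\langle X_1\cdots X_k\rangle. \label{polar}
\end{equation}
We shall prove that, for links separated from each other by at least $\ell$ links,
\begin{equation}
\langle C_{x_1}\cdots C_{x_k}\rangle=\Big(\frac{iT}{J}\Big)^k\langle W^k\rangle+O(e^{-c\sqrt L}) \label{key}
\end{equation}
with $c>0$. We do this first with a cutoff on the site occupations and then remove the cutoff.

Let $P_M$ project on the states with all $n_i\le M$, and replace $H$ and $S_x$ by $P_MHP_M$ and $P_MS_xP_M$. The hopping term of a bond now has norm at most $2JM$. Until the cutoff is removed, averages and time evolution refer to this model with an arbitrary real twist, and we omit the subscript $\theta$. For number conserving operators $A$ and $O$,
\begin{gather}
\tfrac12\langle AO+OA\rangle-(A,O)=\langle Q(A,O)\rangle,\nonumber\\
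Q(A,O)=\frac i\beta\int_0^\infty\frac{[A(t)-A(-t),O]}{e^{2\pi t/\beta}-1}\,dt. \label{fdt}
\end{gather}
To check this, use energy eigenstates with Boltzmann weights $p_m$ and put $\omega=E_n-E_m$. Terms with $\omega=0$ vanish on both sides. In the others, the coefficients of $(p_m-p_n)A_{mn}O_{nm}$ agree because
\begin{equation}
\frac12\coth\frac{\beta\omega}2-\frac1{\beta\omega}=\frac2\beta\int_0^\infty\frac{\sin\omega t}{e^{2\pi t/\beta}-1}\,dt.
\end{equation}

We bound $Q$ by the method of Ref.~\cite{KS}, keeping track of $M$. Norms in this step are taken on the tensor product of the site spaces, and so they also bound the norms in the $N$-atom sector. Let $A$ act on one bond at distance $r\ge1$ from the support of $O$. The Lieb-Robinson recursion \cite{LR,NRSS} states that, for $t\ge0$,
\begin{equation}
\|[A(\pm t),O]\|\le2\|A\|\sum_h\int_0^t\|[h(\pm s),O]\|\,ds,
\end{equation}
where $h$ runs over the hopping terms sharing one site with that bond. There are fewer than $4d$ such terms, and on-site terms do not enter. Iterating $r$ times gives
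\begin{equation}
\|[A(\pm t),O]\|\le2\|A\|\|O\|\min\{1,(vt)^r/r!\}
\end{equation}
with $v=16dJM$.

We split the integral in Eq.~(\ref{fdt}) at $t_0=r/(e^2v)$. Below $t_0$ we use $(vt)^r/r!\le e^{-r}(t/t_0)^r$ and $e^u-1\ge u$. Above $t_0$ we replace the minimum by one. This yields
\begin{eqnarray}
\|Q(A,O)\|&\le&\frac2\pi\|A\|\|O\|\big[e^{-r}-\ln(1-e^{-2\pi t_0/\beta})\big]\nonumber\\
&\le&2\|A\|\|O\|e^{-r/\xi}\qquad(r\ge\xi), \label{local}
\end{eqnarray}
where $\xi=1+19d\beta JM$.

Gauge invariance now enters. Assume $\ell\ge\xi$ and write $O_m=C_{x_1}\cdots C_{x_m}$, with $O_0=1$. We are free to compute the $\Theta$ derivative of $G_{O_m}$ by varying the twist on link $x_{m+1}$ alone. Since $\partial H/\partial\theta_x=-JC_x$, this gives $G_{O_m}'=\beta Jz\,(C_{x_{m+1}},O_m)$. Each $C_x$ is a sum of $|\Sigma|$ bond operators of norm at most $2M$. Equations (\ref{fdt}) and (\ref{local}), together with $z\le1$, therefore give
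\begin{gather}
D_m\equiv G_{O_{m+1}}-(T/J)\,G_{O_m}',\nonumber\\
|D_m(\Theta)|\le2(2M|\Sigma|)^{m+1}e^{-\ell/\xi} \label{defect}
\end{gather}
for every real $\Theta$. Moreover $D_0=0$ exactly.

To iterate this relation we need derivatives of $D_m$. We control them by a complex twist, in the spirit of Ref.~\cite{McBryan}. Take $\theta_x=\Theta/L$ with
\begin{equation}
|{\rm Im}\,\Theta|\le\eta\equiv L/\sqrt{1+2\beta JN},
\end{equation}
and put $u={\rm Im}\,\Theta/L$. In the $N$-atom sector $\|\sum_xs_xS_x\|\le N$ whenever all $|s_x|\le1$. The Hermitian part of $H_\theta$ is the Hamiltonian at twist ${\rm Re}\,\Theta$ with its axial hopping multiplied by $\cosh u$. This factor changes the Hamiltonian by at most $2JNu^2\le T$ in norm. The Trotter formula and H\"older's inequality give $\|e^A\|_1\le{\rm Tr}\,e^{(A+A^\dagger)/2}$ for any matrix $A$, so $\|e^{-\beta H_\theta}\|_1\le eZ$. If $O$ is a product of $m$ factors of the form $\sum_xs_xC_x$ with $|s_x|\le1$, it follows that
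\begin{equation}
|G_O(\Theta)|\le e\,(4N)^m\qquad(|{\rm Im}\,\Theta|\le\eta). \label{strip}
\end{equation}

Suppose that an entire function $f$ is bounded by $K$ for $|{\rm Im}\,\Theta|\le w$ and by $K'\le K/e$ on the real axis. By the three-lines theorem it is bounded by $eK'$ for $|{\rm Im}\,\Theta|\le w/\ln(K/K')$. Cauchy's estimate then gives, on the real axis,
\begin{equation}
|f^{(j)}|\le e\,j!\,K'\,[\ln(K/K')/w]^j. \label{cauchy}
\end{equation}
Equation (\ref{strip}) and Cauchy's estimate bound $D_m$ by a power of $L$ in the strip with $w=\eta/2$. By Eq.~(\ref{defect}) we may thus apply Eq.~(\ref{cauchy}) to $D_m$, with $K=L^{O(1)}$ and $K'=Ke^{-\ell/\xi}$. We insert the result in the telescoping sum
\begin{equation}
G_{O_k}-\Big(\frac TJ\Big)^kz^{(k)}=\sum_{m=0}^{k-1}\Big(\frac TJ\Big)^{k-1-m}D_m^{(k-1-m)}.
\end{equation}
Since $z^{(k)}(0)=i^k\langle W^k\rangle$, the untwisted model with cutoff obeys
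\begin{equation}
\big|\langle O_k\rangle-(iT/J)^k\langle W^k\rangle\big|\le L^{O(1)}e^{-\ell/\xi}. \label{cut}
\end{equation}

We return to the model without cutoff and show that large occupations are rare. Bounds of this kind have been obtained at high temperature by cluster expansion \cite{Tong}, but we need one that also holds in the superfluid.

Let $F_n$ be the free energy of $n<N$ atoms. In their thermal state some site $i$ has $\langle n_i\rangle\le\bar n$. The isometry $|n_i\rangle\to|n_i+1\rangle$ produces a trial state of $n+1$ atoms with the same entropy. It raises the on-site energy by at most $\mu\equiv U\bar n+\varepsilon$. It does not raise the hopping energy, because it can only enlarge the magnitudes of the negative hopping matrix elements, and the thermal state has nonnegative entries in the occupation basis. Hence $F_{n+1}\le F_n+\mu$.

Let $\hat N$ be the atom number operator, and let $\tilde\rho$ be the Gibbs state of $\tilde H=H-\mu\hat N$ restricted to $\hat N\le N$. By the last inequality, its $N$-atom sector has weight at least $1/(N+1)$. Any operator $A$ that removes one atom satisfies
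\begin{equation}
\langle A^\dagger[\tilde H,A]\rangle_{\tilde\rho}\ge-T\langle AA^\dagger\rangle_{\tilde\rho}. \label{eeb}
\end{equation}
This weak form of the energy-entropy inequality \cite{Sewell} follows in the eigenbasis of $\tilde H$ from $\beta p_m(E_n-E_m)\ge-p_n$.

We choose $A=e^{\lambda n_i/2}b_i$ with $\lambda>0$, and put $\kappa=1-e^{-\lambda/2}$. Then $AA^\dagger=(n_i+1)e^{\lambda n_i}$. The commutators $[b_i^\dagger,A]=-e^{\lambda n_i/2}(1+\kappa n_i)$ and $[b_i,A]=(e^{\lambda/2}-1)Ab_i$ show that the left side of Eq.~(\ref{eeb}), which is real, equals
\begin{eqnarray}
&&-\big\langle n_ie^{\lambda(n_i-1)}[U(n_i-1)+\varepsilon_i-\mu]\big\rangle_{\tilde\rho}\nonumber\\
&&+J\sum_{j\sim i}{\rm Re}\,\langle b_i^\dagger\phi(n_i)b_j\rangle_{\tilde\rho},
\end{eqnarray}
where $\phi(n)=e^{\lambda n}(1+\kappa^2n)$ and $j$ runs over the neighbors of $i$. Since $\phi$ is increasing, the Cauchy-Schwarz inequality bounds each average in the last sum by $\frac12\langle\phi(n_i)(n_i+n_j)\rangle_{\tilde\rho}$. For the same reason $\phi(n_i)n_j+\phi(n_j)n_i\le\phi(n_i)n_i+\phi(n_j)n_j$. Summing Eq.~(\ref{eeb}) over $i$, we obtain $\sum_i\langle e^{\lambda n_i}q(n_i)\rangle_{\tilde\rho}\le0$ with
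\begin{eqnarray}
q(n)&=&e^{-\lambda}n[U(n-1)-\mu]\nonumber\\
&&-2dJn(1+\kappa^2n)-T(n+1).
\end{eqnarray}
Fix $\lambda$ so small that $Ue^{-\lambda}>2dJ\kappa^2$. Then $q(n)\to+\infty$, so $e^{\lambda n}[1-q(n)]$ is bounded above by a constant $K_0$. Thus $\sum_i\langle e^{\lambda n_i}\rangle_{\tilde\rho}\le K_0V$, and in the physical state $\rho$
\begin{equation}
\sum_i\langle e^{\lambda n_i}\rangle\le K_0V(N+1). \label{tail}
\end{equation}

We can now compare $\rho$ with the thermal state $\rho_M$ of the model with cutoff. The partition function $Z_M$ contains exactly those world lines on which no occupation ever exceeds $M$. Any other world line either exceeds $M$ at imaginary time zero, or contains a hop that raises some $n_i$ to $M+1$. If $\Pi_i$ projects on $n_i=M+1$, the mean number of such hops from $j$ to $i$ is
\begin{equation}
\beta J\langle\Pi_ib_i^\dagger b_j\rangle\le\beta JN\langle\Pi_i\rangle^{1/2}.
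\end{equation}
Equation (\ref{tail}) therefore gives
\begin{equation}
\delta\equiv1-Z_M/Z\le L^{O(1)}e^{-\lambda M/2}.
\end{equation}
The relative entropy of $\rho_M$ with respect to $\rho$ is $\ln(Z/Z_M)$. For $\delta\le1/2$, Pinsker's inequality then gives $\|\rho-\rho_M\|_1\le2\sqrt\delta$.

Let $O$ be a product of $m$ current factors as in Eq.~(\ref{strip}). Both $O$ and its version with cutoff have norm at most $(2N)^m$, and they agree on the range of $P_{M-m}$. Their averages in $\rho$ and $\rho_M$, respectively, thus differ by at most
\begin{equation}
2(2N)^m\big[\langle1-P_{M-m}\rangle^{1/2}+\sqrt\delta\,\big]\le L^{O(1)}e^{-\lambda M/4}. \label{compare}
\end{equation}

For the winding number, let $\nu\ge|W|$ be the total number of hops. The average $\langle2^\nu\rangle$ is the ratio of the partition functions with hopping $2J$ and $J$, which is at most $e^{2d\beta JN}$. Hence $\langle W^{2k}\rangle=O(N^{2k})$. By the Cauchy-Schwarz inequality, discarding world lines of total probability $\delta$ changes $\langle W^k\rangle$ by $O(N^k\sqrt\delta)$.

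Together with Eq.~(\ref{cut}), these estimates bound the error in Eq.~(\ref{key}) by $L^{O(1)}(e^{-\ell/\xi}+e^{-\lambda M/4})$. The choice $M=\lceil\sqrt L\,\rceil$ completes the proof of Eq.~(\ref{key}).

The product in Eq.~(\ref{polar}) consists of $\ell^k$ terms of the form (\ref{key}). We find, for every fixed $k$,
\begin{eqnarray}
\langle W^k\rangle&=&\frac1{k!}\Big(\frac{\gamma J}{2g\ell T}\Big)^k\sum_\sigma\sigma_1\cdots\sigma_k\,\overline{\zeta_\sigma^k}\nonumber\\
&&+O(e^{-c\sqrt L}). \label{moments}
\end{eqnarray}
Although $W$ is defined in imaginary time, its moments can thus be read from the output fields. For $k=2$, let $R_{\sigma_1\sigma_2}=\overline{|\zeta_\sigma|^2}=-\overline{\zeta_\sigma^2}$ be the ratio of the reflected to the transmitted intensity, formed in each run and then averaged. With $\ell=L/4$, Eq.~(\ref{fs}) becomes
\begin{eqnarray}
f_s&=&\frac{\gamma^2J}{g^2NT}\,\big(R_{+-}+R_{-+}-R_{++}-R_{--}\big)\nonumber\\
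&&+O(e^{-c\sqrt L}). \label{main}
\end{eqnarray}
Equations (\ref{moments}) and (\ref{main}) are our principal results. Their use requires no knowledge of $U$ or of the potential. They assume neither condensation nor decay of ordinary correlations, so they also hold at the critical temperature. Hard-core bosons are the case $M=1$. For them, Eq.~(\ref{defect}) bounds the error in Eq.~(\ref{main}) explicitly by $4\beta J(V^2/N)e^{-L/4\xi}$ once $L\ge4\xi$.

Physically, Eq.~(\ref{key}) says that the currents through distant cross sections of a superfluid are anticorrelated, since the phase gradients around the loop are constrained. Quantum fluctuations add to this correlation only at short distances, and the signed sum removes that part.

Since Eq.~(\ref{main}) is a difference of fluctuating quantities, we must also bound the number of runs. The variance of $|\zeta|^2$ is at most $(g/\gamma)^4\langle X^4\rangle$. We reinstate the cutoff and apply $\sum_xs_x\partial/\partial\theta_x$ to $G_{X^3}$. This derivative maps $H$ to $-JX$ and $X$ to $-B$. Equation (\ref{fdt}) and the Leibniz rule for $Q(X,X^3)$ give
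\begin{equation}
G_{X^4}=\frac{T\sum_xs_x}{J}\,G_{X^3}'+z\langle YX^2+XYX+X^2Y\rangle, \label{fourth}
\end{equation}
where $Y=Q(X,X)+(T/J)B$.

To bound $Y$, write $Q(X,X)$ as a sum over pairs of bonds. There are $O(NM^d)$ pairs closer than $\xi$. For each of them, $\|A(t)-A(-t)\|\le2t\|[H,A]\|$ gives
\begin{equation}
\|Q(A,O)\|\le\frac\beta6\|[H,A]\|\,\|O\|=O(M^4).
\end{equation}
The remaining pairs contribute $O(NM^{d+2})$ by Eq.~(\ref{local}). Hence $\|Y\|=O(NM^{d+4})$, uniformly in the twist.

Let $y^4$ be the maximum of $G_{X^4}$ over real $\Theta$. We have $y\le2N$, and we may assume $y\ge1$. Because $z\le1$, H\"older's inequality gives $|G_{X^3}|\le y^3$ and bounds the last term of Eq.~(\ref{fourth}) by $3\|Y\|y^2$. Equations (\ref{strip}) and (\ref{cauchy}) give $|G_{X^3}'|\le ey^3\eta^{-1}\ln[e(4N)^3]$. With $|\sum_xs_x|\le L$ we arrive at
\begin{equation}
y^4\le y^3\,O(\sqrt N\ln N)+y^2\,O(NM^{d+4}),
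\end{equation}
so that $y^2=O(N\ln^2N+NM^{d+4})$. We take $M$ to be a sufficiently large multiple of $\ln N$ and remove the cutoff by Eq.~(\ref{compare}). This gives
\begin{equation}
\langle X^4\rangle=O\big(N^2\ln^{2d+8}N\big).
\end{equation}
The factor $N^2$ cancels against the squared prefactor of Eq.~(\ref{main}). A statistical error $\epsilon$ in $f_s$ is therefore reached with $O(\epsilon^{-2}\ln^{2d+8}N)$ independent runs.

In an experiment one would prepare the thermal gas, imprint one of the four patterns and record both output intensities. The parameters $J$, $T$, $N$ and $g/\gamma$ must be known. A residual detuning drops out of the signed sum in the same way as $X_0$. The $L$ links may also form a straight segment that is closed outside the cavity by a lattice path of polynomial size. Equation (\ref{moments}) is then unchanged, because its proof twists only those links. Equation (\ref{key}) could equally be tested by site-resolved current detection \cite{Kessler,Impertro}.

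We have treated the imprint and probe as ideal, so the error bounds do not include photon shot noise or atomic motion during the pulses. Our constants are not optimized, and the result does not cover $T=0$ at fixed size. Indeed, the length $\xi$ in Eq.~(\ref{local}) must grow as $1/T$. For the infinite half-filled hard-core chain, which has no stiffness at $T>0$, the mapping to free fermions gives
\begin{gather}
\langle C_0C_r\rangle=-2\big(\Gamma_r^2-\Gamma_{r+1}\Gamma_{r-1}\big)\qquad(r\ge2),\nonumber\\
\Gamma_r=\int_{-\pi}^{\pi}\frac{d\varphi}{2\pi}\,\frac{e^{i\varphi r}}{1+e^{-2\beta J\cos\varphi}}.
\end{gather}
The nearest poles lie at $|{\rm Im}\,\varphi|={\rm arsinh}(\pi T/2J)$. At low temperature this correlation therefore extends over $J/\pi T$ sites.

In conclusion, a phase imprint turns the ratio of reflected to transmitted light from a probe of the kinetic energy into a measurement of the superfluid fraction. The measurement is asymptotically exact for the repulsive Bose-Hubbard model at every nonzero temperature, and the number of runs is at most polylogarithmic in the atom number. With more arcs the same procedure yields the higher moments of the winding number.

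\begin{thebibliography}{99}
\bibitem{Brennecke} F. Brennecke {\it et al.}, Nature {\bf 450}, 268 (2007).
\bibitem{Colombe} Y. Colombe {\it et al.}, Nature {\bf 450}, 272 (2007).
\bibitem{Maschler} C. Maschler and H. Ritsch, Phys. Rev. Lett. {\bf 95}, 260401 (2005).
\bibitem{Klinder} J. Klinder {\it et al.}, Phys. Rev. Lett. {\bf 115}, 230403 (2015).
\bibitem{Landig} R. Landig {\it et al.}, Nature {\bf 532}, 476 (2016).
\bibitem{Mekhov} I. B. Mekhov, C. Maschler and H. Ritsch, Nature Phys. {\bf 3}, 319 (2007).
\bibitem{Kozlowski} W. Kozlowski, S. F. Caballero-Benitez and I. B. Mekhov, Phys. Rev. A {\bf 92}, 013613 (2015).
\bibitem{Laflamme} C. Laflamme, D. Yang and P. Zoller, Phys. Rev. A {\bf 95}, 043843 (2017).
\bibitem{Kumar} P. Kumar {\it et al.}, Phys. Rev. Lett. {\bf 127}, 113601 (2021).
\bibitem{BKM} A. B. Bhattacherjee, T. Kumar and ManMohan, arXiv:0905.0817.
\bibitem{Roth} R. Roth and K. Burnett, Phys. Rev. A {\bf 67}, 031602(R) (2003).
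\bibitem{Leggett} A. J. Leggett, Phys. Rev. Lett. {\bf 25}, 1543 (1970).
\bibitem{Perez} D. P\'erez-Cruz, G. E. Astrakharchik and P. Massignan, arXiv:2603.29603.
\bibitem{Chauveau} G. Chauveau {\it et al.}, Phys. Rev. Lett. {\bf 130}, 226003 (2023).
\bibitem{Tao} J. Tao, M. Zhao and I. B. Spielman, Phys. Rev. Lett. {\bf 131}, 163401 (2023).
\bibitem{Cooper} N. R. Cooper and Z. Hadzibabic, Phys. Rev. Lett. {\bf 104}, 030401 (2010).
\bibitem{Rossini} D. Rossini, R. Fazio, V. Giovannetti and A. Silva, EPL {\bf 107}, 30002 (2014).
\bibitem{Hohenberg} P. C. Hohenberg and P. C. Martin, Ann. Phys. (N.Y.) {\bf 34}, 291 (1965).
\bibitem{Pollock} E. L. Pollock and D. M. Ceperley, Phys. Rev. B {\bf 36}, 8343 (1987).
\bibitem{SWZ} D. J. Scalapino, S. R. White and S. Zhang, Phys. Rev. B {\bf 47}, 7995 (1993).
\bibitem{Collett} M. J. Collett and C. W. Gardiner, Phys. Rev. A {\bf 30}, 1386 (1984).
\bibitem{Malpetti} D. Malpetti and T. Roscilde, Phys. Rev. Lett. {\bf 117}, 130401 (2016).
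\bibitem{KS} T. Kuwahara and K. Saito, Phys. Rev. X {\bf 12}, 021022 (2022).
\bibitem{FBJ} M. E. Fisher, M. N. Barber and D. Jasnow, Phys. Rev. A {\bf 8}, 1111 (1973).
\bibitem{Denschlag} J. Denschlag {\it et al.}, Science {\bf 287}, 97 (2000).
\bibitem{LR} E. H. Lieb and D. W. Robinson, Commun. Math. Phys. {\bf 28}, 251 (1972).
\bibitem{NRSS} B. Nachtergaele, H. Raz, B. Schlein and R. Sims, Commun. Math. Phys. {\bf 286}, 1073 (2009).
\bibitem{McBryan} O. A. McBryan and T. Spencer, Commun. Math. Phys. {\bf 53}, 299 (1977).
\bibitem{Tong} X.-H. Tong, T. Kuwahara and Z. Gong, arXiv:2411.10759.
\bibitem{Sewell} G. L. Sewell, Commun. Math. Phys. {\bf 55}, 53 (1977).
\bibitem{Kessler} S. Ke{\ss}ler and F. Marquardt, Phys. Rev. A {\bf 89}, 061601(R) (2014).
\bibitem{Impertro} A. Impertro {\it et al.}, Phys. Rev. Lett. {\bf 133}, 063401 (2024).
\end{thebibliography}

\end{document}
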